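\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\Sign{\operatorname{Sign}}
\def\Mod{\operatorname{Mod}}
\def\Diff{\operatorname{Diff}}
\def\Def{\operatorname{def}}
\def\tw{\operatorname{tw}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\HH{\mathscr{H}}
\def\LL{\mathscr{L}}
\def\NN{\mathcal{N}}
\def\CC{\mathcal{C}}
\def\ZZ{\mathcal{Z}}

\begin{document}
\title[Meyer functions and fibers with boundary]{Meyer functions and the signature of bundles whose fibers have boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

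\begin{abstract}
We compute the signature of any smooth oriented bundle over a closed oriented manifold whose fiber is a compact manifold with boundary.
For handlebodies of genus $g\neq 1$, we show that the homological monodromy determines the real intersection form over every compact oriented base, and that this fails for $g=1$.
As an application, we compare the Meyer function of a finite group action on a surface with that of any $3$-manifold over which the action extends.
These results extend the theorems of Kuno and Sato on handlebody bundles over the circle and on the hyperelliptic involution.
\end{abstract}

\maketitle

\section{Introduction}

Let $V_g$ be a $3$-dimensional handlebody of genus $g$ and $\Sigma_g$ its boundary.
The signatures of $\Sigma_g$-bundles over surfaces are governed by Meyer's $2$-cocycle $\tau_g$ on the mapping class group $\Mod(\Sigma_g)$ \cite{Meyer2,Meyer}.
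Given a group with a homomorphism to $\Mod(\Sigma_g)$, a $\Q$-valued function $\phi$ on it is called a \emph{Meyer function} if
\[
\tau_g(\varphi,\psi)=\phi(\varphi)+\phi(\psi)-\phi(\varphi\psi).
\]
The group $\Mod(\Sigma_g)$ has a unique Meyer function $\phi_g$ for $g\le 2$, and none for $g\ge3$.
The hyperelliptic mapping class group has a unique one $\phi_g^{\mathcal H}$ in every genus; see Endo \cite{Endo} and Morifuji \cite{Morifuji}.

Kuno and Sato \cite{KS} studied the Meyer function $\phi_g^V(\varphi)=\Sign M_\varphi$ on the handlebody group, where $M_\varphi$ is the mapping torus of $\varphi\colon V_g\to V_g$.
Their first theorem expresses $\phi_g^V$ through the action on $H_1(\Sigma_g)$; a related description of a function of Walker is due to Gilmer and Masbaum \cite{GM}.
Their second theorem identifies $\phi_g^{\mathcal H}-\phi_g^V$ with an explicit multiple of a generator of the first cohomology of the hyperelliptic handlebody group.
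Recently, Baykur and Hirose \cite{BayH} observed that this difference is negative on meridian twists, and applied this to Lefschetz fibrations.

In this paper, we extend the first theorem to arbitrary fibers and closed bases, and the second to arbitrary finite groups and $3$-manifolds.
Coefficients are real unless indicated.

Let $\pi\colon E\to B$ be a smooth oriented bundle, where $B$ is a closed oriented $b$-manifold, the fiber $X$ is a compact oriented $n$-manifold, $n\ge1$, and $b+n\equiv0 \pmod 4$.
Let $Y\to B$ be the associated $\partial X$-bundle.
Total spaces are oriented with the base first.
We define integers $\sigma_r$ for $0\le r\le b$ with $r\equiv b\pmod 2$.

Suppose that $b=2m+1$ and $n=2k+1$.
The image $L$ of $H^k(X)$ is a lagrangian in $H^k(\partial X)$, and these two spaces define local systems $\LL\subset\HH$ on $B$.
Let $\delta\colon H^m(B;\HH/\LL)\to H^{m+1}(B;\LL)$ be the connecting homomorphism.
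Using the intersection pairing $\LL\otimes\HH/\LL\to\R$, we set
\[
\lambda(x,y):=\langle\delta x\cup y,[B]\rangle\qquad\text{for }x,y\in H^m(B;\HH/\LL).
\]
This form is symmetric and depends only on the homological monodromy.
We denote its signature by $\sigma_1$.

If $b=2m$, let $\widehat\HH$ be the local system given by the image of $H^{n/2}(X,\partial X)$ in $H^{n/2}(X)$, and let $\sigma_0$ be the signature of $(-1)^m\langle x\cup y,[B]\rangle$ on $H^m(B;\widehat\HH)$.

Finally, for $r\ge2$, let $\sigma_r$ be the signature of the form
\[
(x,y)\longmapsto(-1)^{r+1}\langle d_rx\cup y,[Y]\rangle
\quad\text{on } E_r^{\frac{b-r}2,\,\frac{n+r}2-1},
\]
where $(E_r,d_r)$ is the Serre spectral sequence of $Y\to B$.
Our first result is:

\begin{theorem}\label{thm:sign}
For every bundle as above,
\[
\Sign E=\begin{cases}\sigma_1+\sigma_3+\sigma_5+\cdots&\text{if $b$ is odd},\\
\sigma_0+\sigma_2+\sigma_4+\cdots&\text{if $b$ is even}.\end{cases}
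\]
\end{theorem}

For closed fibers this is due to Chern, Hirzebruch and Serre \cite{CHS} and Meyer \cite{Meyer2}.
Up to sign, $\sum_{r\ge2}\sigma_r$ is the invariant $\tau$ introduced by Dai \cite{Dai}.
Cheeger and Dai \cite{CD} and Hunsicker \cite{Hun} related it to the signature of the bundle of cones on $Y$, and the even case is essentially a combination of their work with Meyer's.
We include that case because the same proof covers it.
Our concern is the odd case, which contains \cite[Theorem~1.1]{KS}; see Remark~\ref{rem:circle}.
Invariants of the same kind as $\sigma_1$ arise in the study of eta invariants of flat bundles with duality; see Bunke and Ma \cite{BM}.
Our proof uses no index theory, although the complex on which it rests is modelled on Cheeger's ideal boundary conditions \cite{Cheeger}.

The next theorem tells how far the homological monodromy alone suffices.

\begin{theorem}\label{thm:range}
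\begin{enumerate}
\item If $b=1$, or if $n=3$ and no component of $\partial X$ is a torus, then $\Sign E=\Sign\lambda$.
\item Let $X=V_g$ with $g\ne1$, and allow $B$ to be compact with boundary.
Then the intersection form of $E$ is the direct sum of a zero form and the form $\lambda$ on $H^m(B,\partial B;\HH/\LL)$.
\item For all $b,n\ge2$ with $b+n\equiv0\pmod4$, there is a bundle with connected structure group such that $\Sign E\neq0=\Sign(B\times X)$.
For $n=3$ one can take $X=V_1$.
\end{enumerate}
\end{theorem}

Since $\sigma_r=0$ for $r>\min(b,n)$, the homological monodromy determines the signature of all bundles of dimensions $(b,n)$ exactly when $\min(b,n)\le1$.

We turn to finite group actions.
Let $g\ge1$ and let $G\subset\Diff_+(\Sigma_g)$ be a finite subgroup.
Suppose that $\bar\Sigma=\Sigma_g/G$ has genus $h$ and $\ell$ branch points.
Let $\NN(\Sigma_g)$ be the group of components of the normalizer of $G$ in $\Diff_+(\Sigma_g)$.
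If the action extends smoothly to a compact connected oriented $3$-manifold $X$ with $\partial X=\Sigma_g$, we define $\NN(X)$ likewise, and put $\phi^X(\varphi)=\Sign M_\varphi$.
A bar denotes the map induced on a quotient.

An \emph{axis} is a component $c$ of the fixed point set in $X$ of a non-trivial element of $G$.
It is an arc or a circle, and its pointwise stabilizer is cyclic, of order $\nu_c$ say.
In Definition~\ref{def:tw} we introduce a number $\tw_c(\varphi)\in\Q$, which counts how often $\varphi$ twists the normal bundle of $c$.

\begin{theorem}\label{thm:G}
The group $\NN(\Sigma_g)$ has a Meyer function if and only if $h\le1$ or $(h,\ell)=(2,0)$.
In these cases it has a canonical Meyer function $\phi^G$ such that, for every $X$ over which the action extends and every $\varphi\in\NN(X)$,
\begin{equation}\label{eq:G}
(\phi^G-\phi^X)(\varphi)=|G|\,(\phi_h-\phi^{X/G})(\bar\varphi)+\sum_{c}\frac{\nu_c^2-1}{3}\tw_c(\varphi),
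\end{equation}
where $c$ runs over the axes.
The first term on the right vanishes if $h=0$.
\end{theorem}

For $h=0$, local signatures were constructed by Furuta and by Sato \cite{Sato}, and Sato obtained a Meyer function on a subgroup of the symmetric mapping class group.
Our construction of $\phi^G$ follows their idea of combining a canonical multi-section with the $G$-signature theorem.
Meyer functions on $\NN(\Sigma_g)$ need not be unique; the point of \eqref{eq:G} is that a single one serves for all $X$.

For branched covers of tangles, \eqref{eq:G} becomes a count of crossings in a braid (Proposition~\ref{prop:braid}).
This recovers \cite[Theorem~1.2]{KS} and gives its analogue for the balanced superelliptic handlebody groups (Corollary~\ref{cor:super}).

Our last result is a positivity statement.
A \emph{$G$-meridian} is a compressing disk $D$ for $\partial X$ such that each element of $G$ either moves $D$ off itself or preserves $D$ and each of its sides.
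Let $t_D\in\NN(X)$ be the product of the right handed twists along the disks in the orbit of $D$.

\begin{theorem}\label{thm:neg}
Assume that $h\le1$ or $(h,\ell)=(2,0)$.
Then $(\phi^G-\phi^X)(t_D)<0$ for every $G$-meridian $D$.
In particular, $\phi^G-\phi^X$ is a non-zero class in $H^1(\NN(X);\Q)$ whenever $\partial X$ is compressible, for example when $X=V_g$.
\end{theorem}

Thus no non-empty product of the elements $t_D$ is a product of commutators in $\NN(X)$.
For the hyperelliptic involution of $V_g$, this is the result of Baykur and Hirose mentioned above.

The paper is organized as follows.
Section~\ref{sec:pre} collects conventions and standard facts.
In Section~\ref{sec:bundles} we prove Theorems~\ref{thm:sign} and \ref{thm:range}.
In Section~\ref{sec:G} we construct $\phi^G$ and prove Theorems~\ref{thm:G} and \ref{thm:neg}.

\section{Preliminaries on signatures and fiber bundles}\label{sec:pre}

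\subsection{Symmetric forms}

A symmetric bilinear form on a real vector space has \emph{finite rank} if its radical has finite codimension.
Its signature is then defined, and is unchanged by pulling back along a surjection.

\begin{lemma}\label{lem:lin}
Let $W$ carry a symmetric form of finite rank.
\begin{enumerate}
\item If $W=W'+W''$ and $W'\perp W''$, then $\Sign W=\Sign W'+\Sign W''$.
\item For every subspace $U$, we have $\Sign W=\Sign U+\Sign U^\perp$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), pull back along $W'\oplus W''\to W$.
For (2), we may divide by the radical of $W$.
Then $J=U\cap U^\perp$ is isotropic, $J^\perp=U+U^\perp$, and $W$ is isometric to the sum of $J^\perp/J$ and a hyperbolic space.
Now apply (1) to $J^\perp$.
\end{proof}

\subsection{The de Rham spectral sequence}\label{subsec:ss}

On the total space of a bundle over $B$, let $F^p$ be the span of the forms $\pi^*\beta\wedge\omega$ with $\deg\beta\ge p$.
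Then $F^p\wedge F^{p'}\subset F^{p+p'}$ and $F^{b+1}=0$.
The associated spectral sequence is given by
\begin{equation}\label{eq:Er}
Z_r^p=\{\xi\in F^p\mid d\xi\in F^{p+r}\},\qquad
E_r^p=Z_r^p/(Z_{r-1}^{p+1}+dZ_{r-1}^{p-r+1}).
\end{equation}
The differential $d_0$ is the fiberwise exterior derivative.
A smooth family of exact forms has a smooth family of primitives, so $E_1^{p,q}$ is the space of $p$-forms on $B$ with values in the flat bundle of $q$-th cohomology groups of the fibers.
The differential $d_1$ is the flat connection $\nabla$, and from $E_2$ on we obtain the Serre spectral sequence \cite{Hattori}.
The same holds, with relative cohomology, for the complex $\Omega(E,Y)$ of forms whose pullback to $Y$ vanishes.

\begin{lemma}\label{lem:dual}
Let $C$ be a subcomplex of the de Rham complex of an oriented bundle over $B$ with compact $f$-dimensional fiber, with the induced filtration.
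Assume that $\int d(\omega\wedge\omega')=0$ for $\omega,\omega'\in C$, and that $(E_1^{p,q},d_1)=(\Omega^p(B;\mathscr I^q),\nabla)$ for flat bundles $\mathscr I^q$ of finite rank on which the fiberwise pairing $\mathscr I^q\otimes\mathscr I^{f-q}\to\R$ is perfect.
Then $\int\omega\wedge\omega'$ induces pairings $E_r^{p,q}\times E_r^{b-p,f-q}\to\R$, which are perfect for $2\le r\le\infty$.
\end{lemma}

\begin{proof}
The first assumption and $F^{b+1}=0$ show that the pairing descends to the quotients \eqref{eq:Er}, and that $d_r$ is its own adjoint up to sign.
On $E_2$ the pairing is perfect by Poincar\'e duality with local coefficients.
This property passes to cohomology.
\end{proof}

The lemma applies in particular to $\Omega(Y)$.
On $E_1^{p,q}\times E_1^{p',q'}$ the pairing is
\begin{equation}\label{eq:E1}
(\beta\otimes x,\beta'\otimes x')\longmapsto(-1)^{qp'}\int_B(x\cdot x')\,\beta\wedge\beta',
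\end{equation}
where the dot is the fiberwise pairing.

\subsection{Mapping tori and Meyer functions}\label{subsec:conv}

We keep the conventions of \cite{KS}.
Thus $M_\varphi=([0,1]\times X)/(0,x)\sim(1,\varphi(x))$.
If $\partial X=\Sigma_g$, reversing the interval identifies the oriented boundary $\partial M_\varphi$ with
\[
T_\varphi:=([0,1]\times\Sigma_g)/(1,x)\sim(0,\varphi(x)),
\]
which carries the product orientation.
The number $\tau_g(\varphi,\psi)$ is the signature of a $\Sigma_g$-bundle $E(\varphi,\psi)$ over a pair of pants with boundary $T_\varphi\sqcup T_\psi\sqcup-T_{\varphi\psi}$.
Novikov additivity, applied to the boundary of the corresponding $X$-bundle, shows that $\phi^X$ is a Meyer function; this is the argument of \cite[Lemma~4.2]{KS}.

Since $\tau_g(\varphi,\psi)=\tau_g(\psi,\varphi)$, every Meyer function is a class function.
We have $\phi_0=0$.
On a right handed Dehn twist along a non-separating curve, $\phi_1$ and $\phi_2$ take the values $2/3$ and $3/5$.
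On a twist along an essential separating curve, $\phi_2$ takes the value $-4/5$ \cite{Endo}.

\section{Bundles whose fibers have boundary}\label{sec:bundles}

We treat both parities together.
Put $m=\lfloor b/2\rfloor$ and $k=\lfloor(n-1)/2\rfloor$.
Then $N:=m+k+1=\frac12\dim E$ is even, and $\partial E=(-1)^bY$ as oriented manifolds.

\subsection{A self-dual complex}

Let $\Lambda=L$ if $n$ is odd and $\Lambda=H^k(\partial X)$ if $n$ is even.
We use the same letter for the corresponding flat bundle.
Define
\[
K^j=\{\xi\in\Omega^j(Y)\cap Z_1^{j-k}\mid[\xi]\in\Omega^{j-k}(B;\Lambda)\subset E_1^{j-k,k}\}.
\]
The conditions are vacuous for $j<k$.
As $\Lambda$ is flat, $K$ is a subcomplex of $\Omega(Y)$.
We set
\[
A=\{\omega\in\Omega(E)\mid\omega|_Y\in K\},
\]
so that $\Omega(E,Y)\subset A\subset\Omega(E)$.

\begin{lemma}\label{lem:A}
The space $H^N(A)$ is finite dimensional, and $\int_E\omega\wedge\omega'$ is a non-degenerate form on it.
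Its signature is $0$ if $b$ is odd and $\sigma_0$ if $b$ is even.
\end{lemma}

\begin{proof}
We verify the assumptions of Lemma~\ref{lem:dual}.
If $\xi,\xi'\in K$ have degrees adding up to $\dim Y$, then $\xi\wedge\xi'\in F^{b+n-1-2k}$.
For even $n$ this space is zero.
For odd $n$ the integral of $\xi\wedge\xi'$ is given by \eqref{eq:E1}, and vanishes because $L$ is isotropic.
Hence $\int_Ed(\omega\wedge\omega')=0$ for $\omega,\omega'\in A$.

A connection on $E$ tangent to $Y$ splits $A$ into the spaces of $p$-forms on $B$ with values in the following complex $A_X\subset\Omega(X)$.
In degrees $q<k$ it consists of all forms, in degree $k$ of those whose pullback to $\partial X$ is closed with class in $\Lambda$, and in degrees $q>k$ of those whose pullback vanishes.
Since $\Lambda$ contains the image of $H^k(X)$, we have
\[
H^q(A_X)=\begin{cases}H^q(X)&q\le k,\\ H^{k+1}(X,\partial X)/\partial^*\Lambda&q=k+1,\\ H^q(X,\partial X)&q\ge k+2,\end{cases}
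\]
where $\partial^*$ is the coboundary of the pair.
This computation is equally valid for smooth families, so it determines $E_1(A)$.
For odd $n$ we have $\partial^*\Lambda=0$.
For even $n$ the middle group is the image of $H^{k+1}(X,\partial X)$ in $H^{k+1}(X)$.
In both cases the pairing on $H^*(A_X)$ is perfect by Lefschetz duality.

By Lemma~\ref{lem:dual}, the pairing on $E_\infty(A)$ is perfect.
Therefore the form on $H^N(A)$ is non-degenerate, and the induced filtration satisfies $(F^{m+1})^\perp=F^{b-m}$.
For odd $b$, the subspace $F^{m+1}$ is its own orthogonal complement, so the signature is zero.
For even $b$, the signature equals that of $F^m/F^{m+1}=E_\infty^{m,k+1}$.
In $E_r^{m,k+1}$ with $r\ge2$, the image of $d_r$ is isotropic and its orthogonal complement is the kernel of $d_r$.
Hence the signature of $E_r^{m,k+1}$ does not depend on $r\ge2$.
For $r=2$ it is $\sigma_0$ by \eqref{eq:E1}, since $k+1\equiv m\pmod2$.
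\end{proof}

\subsection{Reduction to the boundary}

On $\Omega^{N-1}(Y)$, consider the form
\[
\Theta(\xi,\eta)=-\int_{\partial E}d\xi\wedge\eta=(-1)^{b+1}\int_Yd\xi\wedge\eta .
\]
It is symmetric by Stokes' theorem, as $N-1$ is odd.
Let
\[
\ZZ=\{\xi\in\Omega^{N-1}(Y)\mid d\xi\in K\}.
\]

\begin{proposition}\label{prop:red}
The form $\Theta$ has finite rank on $\ZZ$, and
\[
\Sign E=\Sign H^N(A)+\Sign(\ZZ,\Theta).
\]
\end{proposition}

\begin{proof}
Let $U$ be the image of $H^N(E,Y)$ in $H^N(A)$.
Then $\Sign U=\Sign E$.
By Lefschetz duality, $U^\perp$ is the kernel of $H^N(A)\to H^N(E)$.
It consists of the classes $[d\tilde\xi]$ with $\tilde\xi\in\Omega^{N-1}(E)$ and $\xi:=\tilde\xi|_Y\in\ZZ$.
Two extensions of $\xi$ differ by an element of $A$, so $\xi\mapsto[d\tilde\xi]$ is a well-defined surjection $\ZZ\to U^\perp$.
We have
\[
\int_Ed\tilde\xi\wedge d\tilde\eta=\int_{\partial E}d\xi\wedge\eta=-\Theta(\xi,\eta).
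\]
Thus $\Theta$ has finite rank on $\ZZ$ and $\Sign U^\perp=-\Sign\ZZ$.
Lemma~\ref{lem:lin}~(2) gives the assertion.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sign}}

All spaces of forms in this subsection are taken in $\Omega^{N-1}(Y)$ and carry the form $\Theta$.
Put $W_s=\{\xi\mid d\xi\in F^s\}$.
Since $N-k=m+1$, we have $W_{m+2}\subset\ZZ\subset W_{m+1}$, and $\ZZ=W_{m+1}$ if $b$ is even.
Let $\ZZ_s=\ZZ\cap W_s$.
Then $\ZZ_{m+1}=\ZZ$, and $\Theta$ vanishes on $\ZZ_{b+1}$.
By Lemma~\ref{lem:A} and Proposition~\ref{prop:red}, it is enough to show that
\begin{equation}\label{eq:step}
\Sign\ZZ_s=\Sign\ZZ_{s+1}+\sigma_{2s-b}\qquad\text{for }m+1\le s\le b.
\end{equation}
Fix $s$, and put $p=b-s$ and $r=s-p$.
Note that $\ZZ_{s+1}=W_{s+1}$.

\emph{Step 1.}
We split off $\ZZ_{s+1}$.
Since $F^{s+1}\wedge F^p=0$, we have $W_{s+1}\perp F^p$.
In particular,
\[
J:=Z_{r+1}^p=F^p\cap W_{s+1}
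\]
is an isotropic subspace of $\ZZ_s$.
For $\xi\in\ZZ_s$, the closed form $d\xi$ defines a class in $E_{r+1}^{s,N-s}$.
As $r+1\ge2$, Lemma~\ref{lem:dual} shows that this group is dual to $E_{r+1}^{p,N-1-p}$, which is a quotient of $J$.
Hence $\xi\perp J$ if and only if the class of $d\xi$ is zero.
By \eqref{eq:Er}, this means that $d\xi\in F^{s+1}+dZ_r^p$, that is, $\xi\in W_{s+1}+Z_r^p$.
Therefore the orthogonal complement of $J$ in $\ZZ_s$ is $W_{s+1}+(Z_r^p\cap\ZZ)$.
The two summands are orthogonal, so Lemma~\ref{lem:lin} gives
\[
\Sign\ZZ_s=\Sign\ZZ_{s+1}+\Sign(Z_r^p\cap\ZZ).
\]

\emph{Step 2.}
We identify the last term.
If $r\ge2$, then $Z_r^p\subset W_s\subset\ZZ$, and $\Theta$ is the pullback of the form defining $\sigma_r$ under the surjection $Z_r^p\to E_r^{p,N-1-p}$.

Let $r=1$, so that $b$ is odd and $p=m$.
Under the surjection $Z_1^m\to\Omega^m(B;\HH)$, the space $Z_1^m\cap\ZZ$ is the preimage of the set of forms $\tilde x$ with $\nabla\tilde x\in\Omega^{m+1}(B;\LL)$.
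These are exactly the lifts of the closed forms with values in $\HH/\LL$.
Thus $Z_1^m\cap\ZZ$ maps onto $H^m(B;\HH/\LL)$.
If $\tilde x$ lifts a representative of $x$, then $\nabla\tilde x$ represents $\delta x$.
Since $km$ is even, \eqref{eq:E1} gives
\begin{equation}\label{eq:lambda}
\Theta(\xi,\eta)=\int_B\nabla\tilde x\wedge\tilde y=\lambda(x,y),
\end{equation}
where $\tilde x=[\xi]$ and $\tilde y=[\eta]$.
Hence $\lambda$ is symmetric and $\Sign(Z_1^m\cap\ZZ)=\sigma_1$.
This proves \eqref{eq:step} and Theorem~\ref{thm:sign}.

\begin{remark}\label{rem:circle}
Let $E=M_\varphi$, and identify $H^k(\partial X)$ with $H_k(\partial X)$.
Then $H^0(S^1;\HH/\LL)$ is the space of $\varphi_*$-invariants in $H_k(\partial X)/L$.
A lift of an invariant $x$ is a path from some $\tilde x$ to $\varphi_*\tilde x$ within a coset of $L$.
So \eqref{eq:lambda} reads
\begin{equation}\label{eq:circle}
\lambda(x,y)=(\varphi_*\tilde x-\tilde x)\cdot\tilde y .
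\end{equation}
For $X=V_g$ and $\varphi_*=\left(\begin{smallmatrix}P&Q\\O&S\end{smallmatrix}\right)$, this is the form ${}^tx\,{}^tQ\,y$ on $\operatorname{Ker}(S-I)$ found in \cite[Theorem~1.1]{KS}.
\end{remark}

\subsection{Proof of Theorem~\ref{thm:range}}

(1) The case $b=1$ is immediate from Theorem~\ref{thm:sign}.
If $n=3$, the only possible higher term is $\sigma_3$, which is defined on $E_3^{m-1,2}$.
Factor the projection as $Y\xrightarrow{\pi'}B'\to B$, where $B'$ is the finite covering formed by the components of the fibers.
Fiber integration identifies $E_2^{p,2}$ with $H^p(B')$.
Let $e$ be an Euler form of the vertical tangent bundle of $Y$.
For a closed $p$-form $\beta$ on $B'$, the closed form $\pi'^*\beta\wedge e$ represents $\chi[\beta]\in E_2^{p,2}$, where $\chi$ is the Euler characteristic of the fiber of $\pi'$.
By assumption $\chi$ is nowhere zero.
Hence all differentials vanish on the row $q=2$, and $\sigma_3=0$.

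(2) Here $m$ is even and $N=m+2$.
We work with forms supported over compact subsets of the interior of $B$.
Then $\Omega(E,Y)$ computes $H^*(E,\partial E)$, and its spectral sequence has two rows:
\[
E_2^{p,2}=H^p(B,\partial B;\HH/\LL),\qquad E_2^{p,3}=H^p(B,\partial B).
\]
Extend $e$ to a form $\tilde e$ on $E$.
For a closed $p$-form $\beta$ with compact support in the interior of $B$, the closed relative form $\pi^*\beta\wedge d\tilde e$ represents $(2-2g)[\beta]\in E_2^{p,3}$.
It is exact as an absolute form, so it pairs trivially with all closed relative forms.
As $g\ne1$, the spectral sequence degenerates, and $H^N(E,\partial E)$ is the direct sum of a subspace of the radical and $F^mH^N=H^m(B,\partial B;\HH/\LL)$.

Represent $x\in F^mH^N$ by a closed relative form $\omega\in F^m$.
Since $H^2(V_g)=0$, we can write $\omega=d\tilde\xi-\omega_1$ with absolute forms $\tilde\xi\in F^m$ and $\omega_1\in F^{m+1}$.
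The form $\xi=\tilde\xi|_Y$ satisfies $d\xi=\omega_1|_Y$.
So it defines an element of $\Omega^m(B;\HH)$, and this lifts the representative $[\omega]$ of $x$ by the definition of the coboundary $H^1(\Sigma_g)\to H^2(V_g,\Sigma_g)$.
Choose such data for $x'$ as well.
Using $\omega_1\wedge\omega_1'=0$, Stokes' theorem and \eqref{eq:lambda}, we obtain
\[
\int_E\omega\wedge\omega'=-\int_E\omega_1\wedge\omega'=-\int_E\omega_1\wedge d\tilde\xi'=\Theta(\xi,\xi')=\lambda(x,x').
\]

(3) Multiplying the base or the fiber by copies of $\C P^2$ reduces us to $(b,n)=(2,2)$, $(4,4)$, $(3,5)$ and $(5,3)$.
In the first three cases take a disk bundle with non-zero Euler number over $S^2$, $S^4$ and $S^3\times S^1$, respectively.
The last one is regarded as an $(S^1\times D^4)$-bundle over $S^3$.

For $(5,3)$, let $u,v,s,t$ be the standard $1$-forms on $\R^4/\Z^4$; we omit wedge signs.
Let $B$ be the circle bundle over $\R^4/\Z^4$ with a connection form $w$ satisfying $dw=uv$.
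Let $P\to B$ be the circle bundle with a connection form $\theta$ satisfying $d\theta=vs$.
Let $E$ be the fiber product of $P$ with the $D^2$-bundle over $B$ of Euler class $[vt]$.
This is a $V_1$-bundle over $B$ with structure group $S^1\times S^1$.

By the Thom isomorphism, the intersection form of $E$ is $\pm\int_Pxyvt$ on $H^2(P)$.
As $P$ is a principal torus bundle over a torus, its cohomology is computed by the exterior algebra on $u,v,s,t,w,\theta$.
The differential is $v\wedge\mathsf D$, where $\mathsf D$ is the derivation of degree zero with $\mathsf Dw=-u$ and $\mathsf D\theta=s$ which kills the other generators.
The form depends only on the components of $x$ and $y$ in $\bigwedge^2\langle u,w,s,\theta\rangle$.
The components of closed forms fill the kernel of $\mathsf D$ on this space, which has the basis
\[
us,\qquad uw,\qquad s\theta,\qquad u\theta+ws.
\]
The first vector lies in the radical, and the next two span a hyperbolic plane.
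The fourth is orthogonal to the others, and its square $2u\theta ws$ is non-zero.
Hence $\Sign E=\pm1$.

In all four cases the product bundle has signature zero.
This completes the proof of Theorem~\ref{thm:range}.

\section{Comparison of Meyer functions for finite group actions}\label{sec:G}

Let $z_1,\dots,z_\ell\in\bar\Sigma$ be the branch points and $\nu_1,\dots,\nu_\ell$ their orders.
We put $w_i=1-\nu_i^{-2}$, so that $3/4\le w_i<1$.
Let $R\subset\Sigma_g$ be the preimage of the branch points.

Let $\CC(\Sigma_g)\subset\NN(\Sigma_g)$ consist of the classes of diffeomorphisms which commute with $G$ and fix $R$ pointwise.
A \emph{$\CC$-bundle} is a $\Sigma_g$-bundle whose structure group consists of such diffeomorphisms.
We define $\CC(X)\subset\NN(X)$ in the same way, requiring also that each axis is preserved with its orientation.
Both subgroups are normal and of finite index.

The quotient $X/G$ is a compact oriented $3$-manifold, and homeomorphisms of $3$-manifolds are isotopic to diffeomorphisms.
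So $\phi^{X/G}$ is the signature of \eqref{eq:circle}, by Theorem~\ref{thm:range}~(1).
In particular it vanishes if $h=0$.

\subsection{Canonical framings and twisting numbers}\label{subsec:frame}

Let $F$ be a compact properly embedded surface in an oriented $4$-manifold $W$.
A framing of $\partial F$ in $\partial W$ determines a self-intersection number $F\cdot F$, which increases by one when a right handed twist is added to the framing.
A \emph{rational framing} is a nowhere zero section of a tensor power of the normal bundle, viewed as a complex line bundle.
It differs from a framing by a rational number of twists, and so it determines a number $F\cdot F\in\Q$.

Assume that $h\le1$ or $(h,\ell)=(2,0)$.
On a $\CC$-bundle, choose a $G$-invariant fiberwise complex structure; the space of choices is contractible.
The quotient is a family of Riemann surfaces, and for $x\in R$ over $z_i$ we have $(T_x\Sigma_g)^{\otimes\nu_i}\cong T_{z_i}\bar\Sigma$.
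A tensor power of the latter line has a distinguished non-zero vector:
\begin{itemize}
\item If $h=0$, then $\ell\ge3$.
For distinct $i,j,k$, let $v_{ijk}$ be the vector $\partial/\partial\zeta$ at $z_i$, where $\zeta$ is the coordinate sending $z_i,z_j,z_k$ to $0,1,\infty$.
In an affine coordinate $z$,
\begin{equation}\label{eq:v}
v_{ijk}=\frac{(z_j-z_i)(z_i-z_k)}{z_j-z_k}\,\frac{\partial}{\partial z}.
\end{equation}
We take the tensor product over the $(\ell-1)(\ell-2)$ ordered pairs $(j,k)$.
This is Furuta's multi-section; see \cite[Section~4.1]{Sato}.
\item If $h=1$, write $\bar\Sigma=\C/\Gamma$ and take $\Delta(\Gamma)^{-1}(\partial/\partial z)^{\otimes12}$, where $\Delta$ is the modular discriminant.
This is unchanged by rescaling $\Gamma$.
\end{itemize}
If $h=2$, then $R$ is empty.
In every case, a tensor power of the normal bundle of each section $x\in R$ receives a nowhere zero section.
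It is well defined up to homotopy and natural under pullback.
We call it the \emph{canonical framing}, and all self-intersection numbers below refer to it unless stated otherwise.

\begin{definition}\label{def:tw}
For $\varphi\in\CC(X)$ and an axis $c$, let $F_c\subset M_\varphi$ be the mapping torus of $\varphi|_c$, and put $\tw_c(\varphi)=F_c\cdot F_c$.
For $\varphi\in\NN(X)$, put $\tw_c(\varphi)=\tw_c(\varphi^a)/a$, where $a\ge1$ is such that $\varphi^a\in\CC(X)$.
\end{definition}

Self-intersection numbers are multiplicative under coverings, so this does not depend on $a$.

\subsection{The Meyer function on the normalizer}

Call a compact oriented $4$-manifold $W$ with a smooth orientation-preserving $G$-action \emph{admissible} if the fixed point set of each non-trivial element is a surface, possibly empty.
Let $F$ run over the distinct components of these surfaces.
The pointwise stabilizer of $F$ is a cyclic group of normal rotations, and we denote its order by $\nu_F$.
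Given rational framings of the circles $\partial F$, we set
\[
\Def(W)=\Sign W-|G|\Sign(W/G)+\sum_F\frac{\nu_F^2-1}3\,F\cdot F .
\]

\begin{lemma}\label{lem:def}
The number $\Def(W)$ is additive under equivariant gluing along framed boundary components, and vanishes if $W$ is closed.
\end{lemma}

\begin{proof}
The first assertion follows from Novikov additivity, applied to $H^2$ and to its $G$-invariant part.
If $W$ is closed and $\gamma\neq1$, the $G$-signature theorem \cite{AS} states that
\[
\Sign(\gamma,W)=\sum_{F\subset W^\gamma}\csc^2(\theta_F/2)\,F\cdot F,
\]
where $\theta_F$ is the angle by which $\gamma$ rotates the normal plane.
Now use $\sum_{\gamma\in G}\Sign(\gamma,W)=|G|\Sign(W/G)$ and $\sum_{j=1}^{\nu-1}\csc^2(\pi j/\nu)=(\nu^2-1)/3$.
\end{proof}

We continue to assume that $h\le1$ or $(h,\ell)=(2,0)$.
Let $\varphi\in\CC(\Sigma_g)$.
The points of $T_\varphi$ with non-trivial stabilizer form the circles $S^1\times\{x\}$, $x\in R$.
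Each has a neighborhood $S^1\times D^2$ on which the stabilizer $G_x$ rotates the second factor.
Attaching $2$-handles $G\times_{G_x}(D^2\times D^2)$ along each orbit of circles, we obtain an admissible cobordism from $T_\varphi$ to a free $G$-manifold.
The oriented bordism group $\Omega_3(BG)\cong H_3(G;\Z)$ is finite.
Hence there is an admissible $W$ whose boundary consists of $a\ge1$ copies of $T_\varphi$.
We define
\begin{equation}\label{eq:phiG}
\alpha(\varphi)=\frac1a\Def(W),\qquad\phi^G(\varphi)=|G|\,\phi_h(\bar\varphi)+\alpha(\varphi).
\end{equation}
If $(W',a')$ is another choice, we glue $a'$ copies of $W$ to $a$ copies of $-W'$.
Lemma~\ref{lem:def} then shows that $\alpha$ is well defined.

\begin{lemma}\label{lem:phiG}
The function $\phi^G$ is a Meyer function on $\CC(\Sigma_g)$, and extends uniquely to a Meyer function on $\NN(\Sigma_g)$.
\end{lemma}

\begin{proof}
For $\varphi,\psi\in\CC(\Sigma_g)$, we can take $E(\varphi,\psi)$ to be a $\CC$-bundle.
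It is admissible.
The canonical framings extend over its fixed surfaces, so their self-intersection numbers vanish.
Capping off a suitable number of copies of it and using Lemma~\ref{lem:def}, we get
\[
\alpha(\varphi)+\alpha(\psi)-\alpha(\varphi\psi)=\Def(E(\varphi,\psi))=\tau_g(\varphi,\psi)-|G|\,\tau_h(\bar\varphi,\bar\psi).
\]
This proves the first assertion.

By transfer, restriction identifies $H^*(\NN(\Sigma_g);\Q)$ with the conjugation invariant part of $H^*(\CC(\Sigma_g);\Q)$.
So $\NN(\Sigma_g)$ has some Meyer function $\phi'$.
Conjugation by an element of $\NN(\Sigma_g)$ induces diffeomorphisms between the $T_\varphi$ which preserve the canonical framings and are equivariant up to an automorphism of $G$.
It therefore preserves $\phi^G$.
Thus $\phi^G-\phi'$ is a conjugation invariant homomorphism on $\CC(\Sigma_g)$, and it extends uniquely to $\NN(\Sigma_g)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:G}}

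We first prove \eqref{eq:G}.
The differences $\phi^G-\phi^X$ and $\phi_h-\phi^{X/G}$ are homomorphisms.
So we may replace $\varphi$ by a power and assume that $\varphi\in\CC(X)$.
Then $M_\varphi$ is admissible, its fixed surfaces are the $F_c$, and $M_\varphi/G=M_{\bar\varphi}$.
Taking $W=M_\varphi$ in \eqref{eq:phiG}, we obtain
\[
\alpha(\varphi)=\phi^X(\varphi)-|G|\,\phi^{X/G}(\bar\varphi)+\sum_c\frac{\nu_c^2-1}3\tw_c(\varphi),
\]
which is \eqref{eq:G}.

It remains to show that there is no Meyer function if $h\ge2$ and $(h,\ell)\ne(2,0)$.
Let $\mathcal P$ be the pure mapping class group of $(\bar\Sigma;z_1,\dots,z_\ell)$.
In $H^2(\mathcal P;\Q)$, let $\varsigma$ be the class which computes the signature of $\bar\Sigma$-bundles, and let $e_i$ be the Euler class of the tangent line at $z_i$.
There are $|G|/\nu_i$ points of $R$ over $z_i$, and the tangent line at each has Euler class $e_i/\nu_i$.
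By Lemma~\ref{lem:def}, the signature of a $\CC$-bundle over a closed surface is the value of
\[
\kappa=|G|\Bigl(\varsigma-\frac13\sum_iw_ie_i\Bigr)
\]
on the base.
By Birman--Hilden theory \cite{BH,MH}, the map $\CC(\Sigma_g)\to\mathcal P$ has finite kernel and its image has finite index.
It is therefore surjective on rational homology.
Every class in $H_2(\CC(\Sigma_g);\Z)$ is realized by $\CC$-bundles over closed surfaces, and a Meyer function would force their signatures to vanish.
So it suffices to show that $\kappa\ne0$.

If $\ell=0$ and $h\ge3$, this is Meyer's theorem \cite{Meyer}.
If $\ell>0$, we pull $\kappa$ back to the configuration space of $\ell$ ordered points in $\bar\Sigma$.
There $\varsigma$ vanishes, and $\kappa$ becomes a non-zero multiple of $(2-2h)\sum_iw_io_i$, where $o_i\in H^2(\bar\Sigma^\ell)$ is the orientation class of the $i$-th factor.
The kernel of restriction from $H^2(\bar\Sigma^\ell)$ to the configuration space is spanned by the classes of the diagonals.
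Their K\"unneth components of type $H^1\otimes H^1$ are linearly independent, so $\sum_iw_io_i$ is not in this kernel.
This completes the proof of Theorem~\ref{thm:G}.

\subsection{Computation for branched covers of the ball}

Suppose that $X/G$ is a $3$-ball, that the axes are pairwise disjoint, and that all $\nu_i$ are equal to $\nu$.
The axes project to a tangle, whose arcs pair off the branch points.
For $\varphi\in\NN(X)$, choose a planar braid $\beta$ on $\ell$ strands which represents $\bar\varphi|_{\bar\Sigma}$.
Let $e(\beta)$ be the signed number of its crossings, and $e_0(\beta)$ the signed number of crossings between paired strands.

\begin{proposition}\label{prop:braid}
We have
\[
(\phi^G-\phi^X)(\varphi)=\frac{|G|}3\Bigl(1-\frac1{\nu^2}\Bigr)\Bigl(\frac{e(\beta)}{\ell-1}-e_0(\beta)\Bigr).
\]
\end{proposition}

\begin{proof}
Both $e$ and $e_0$ are additive on braids which preserve the pairing, so we may assume that $\varphi\in\CC(X)$.
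After an equivariant isotopy, $\varphi$ is an orthogonal bundle map on tubular neighborhoods of the axes, and $\bar\varphi$ is smooth.
The pure braid $\beta$ identifies $\partial M_{\bar\varphi}$ with $S^1\times(\C\cup\{\infty\})$ in such a way that the branch points trace out $\beta$.
Let $l_{ij}$ be the winding number of $z_i-z_j$.
By \eqref{eq:v}, the canonical framing at $z_i$ winds
\begin{equation}\label{eq:wind}
f_i=\frac1{(\ell-1)(\ell-2)}\sum_{(j,k)}(l_{ij}+l_{ik}-l_{jk})
\end{equation}
times relative to $\partial/\partial z$.
Since $\sum_{i\ne j}l_{ij}=e(\beta)$, we get $\sum_if_i=e(\beta)/(\ell-1)$.

Attach a $2$-handle to $M_{\bar\varphi}$ along $S^1\times\{\infty\}$ with the product framing.
The result is a homology ball bounded by $S^3$, and the branch points trace out the closure of $\beta$.
In a homology ball, intersection numbers of oriented surfaces are linking numbers of their boundaries.
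Hence the annulus swept out by the arc from $z_i$ to $z_j$ has self-intersection number $f_i+f_j-2l_{ij}$, and the tori swept out by closed components have self-intersection number zero.
The sum over all arcs is $e(\beta)/(\ell-1)-e_0(\beta)$.

The normal bundle of the image of $F_c$ pulls back to the $\nu_c$-th power of the normal bundle of $F_c$.
So closed axes contribute nothing to \eqref{eq:G}.
Over each arc there are $|G|/\nu$ axes, each with $\tw_c(\varphi)=(f_i+f_j-2l_{ij})/\nu$.
The formula follows.
\end{proof}

\begin{remark}
For the hyperelliptic involution of $V_g$, we have $\phi^G=\phi_g^{\mathcal H}$ by uniqueness, and $\ell=2g+2$.
The elements $t_1$ and $s_1$ of \cite{KS} have $(e,e_0)=(1,1)$ and $(4,0)$.
So $\phi_g^{\mathcal H}-\phi_g^V$ takes the values $-g/(2g+1)$ and $2/(2g+1)$ on them.
Together with the description of the generator in \cite[Corollary~2.6]{KS}, this is \cite[Theorem~1.2]{KS}.
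\end{remark}

Now let $a\ge1$, $\nu\ge3$ and $g=a(\nu-1)$.
The \emph{balanced superelliptic} action of $G=\Z/\nu\Z$ exhibits $V_g$ as the cyclic cover of the ball branched along $a+1$ trivial arcs, which join $z_{2i-1}$ to $z_{2i}$.
Omori and Yoshida \cite[Theorem~1.2 and Section~2]{OY} showed that $\NN(V_g)$ is the balanced superelliptic handlebody group and that $H^1(\NN(V_g);\Z)\cong\Z$.

\begin{corollary}\label{cor:super}
For the balanced superelliptic action, $\mu=\frac14(e-(2a+1)e_0)$ generates $H^1(\NN(V_g);\Z)$, and
\[
\phi^G-\phi_g^V=\frac{4(\nu^2-1)}{3\nu(2a+1)}\,\mu .
\]
\end{corollary}

\begin{proof}
The equality is Proposition~\ref{prop:braid}, so we only need to show that $\mu$ has image $\Z$.
The mapping class group of the trivial tangle is generated by two kinds of exchanges of adjacent arcs, with $(e,e_0)=(4,0)$ and $(0,0)$, and by the half twists of single arcs, with $(e,e_0)=(1,1)$ \cite{BrH}.
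On these, $\mu$ takes the values $1$, $0$ and $-a/2$.
An element lifts to $V_g$ exactly when it preserves the parities of all indices or reverses all of them \cite[Section~2.3]{OY}.
The exchanges preserve parities, so $\mu$ attains the value $1$.
In a word representing a liftable element, the number of half twists is congruent to $0$ or $a+1$ modulo $2$.
As $a(a+1)$ is even, $\mu$ is integral.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:neg}}

Let $D$ be a $G$-meridian.
Its stabilizer is a group of rotations of $D$, of order $\nu\ge1$ say.
We put $w=1-\nu^{-2}<1$.
The curve $\partial D$ covers a simple closed curve $C\subset\bar\Sigma\setminus\{z_1,\dots,z_\ell\}$ with degree $\nu$.
As $\partial D$ is essential, $C$ does not bound a disk containing fewer than two branch points.
The element $t_D$ lies in $\CC(X)$, and it induces $t_C^\nu$ on $\bar\Sigma$, where $t_C$ is the right handed Dehn twist.

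\emph{Step 1.}
We evaluate \eqref{eq:G} on $t_D$.
Since $t_D$ is the identity near $R$, the circles $\partial F_c$ have product framings.
With respect to these, $F_c\cdot F_c$ receives the same local contribution $\pm1$ each time $c$ passes through a disk of the orbit of $D$.
The sign is $+1$.
Indeed, for the meridian twist of a solid torus, the mapping torus of the core generates the second homology, and the signature is $1$ by \eqref{eq:circle}.
If $\nu>1$, each of the $|G|/\nu$ disks meets the axes just at its center, and the axis through it has order $\nu$.
If $\nu=1$, the disks miss the axes.
In both cases the contribution to \eqref{eq:G} is $\nu|G|w/3$.

In the mapping torus $T_{t_C}$ of $\bar\Sigma$, let $-\psi_i$ be the winding number of the canonical framing at $z_i$ relative to the product framing.
At each of the $|G|/\nu_i$ points over $z_i$, the corresponding number in $T_{t_D}$ is $-\nu\psi_i/\nu_i$.
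Therefore
\begin{equation}\label{eq:tD}
\frac{(\phi^G-\phi^X)(t_D)}{\nu|G|}=\epsilon+\frac13\Bigl(w-\sum_iw_i\psi_i\Bigr),\qquad\epsilon:=(\phi_h-\phi^{X/G})(t_C).
\end{equation}
The curve $C$ bounds a disk in $X/G$.
By \eqref{eq:circle}, $\phi^{X/G}(t_C)$ is $1$ if $C$ is non-separating and $0$ otherwise.

\emph{Step 2.}
We show that \eqref{eq:tD} is negative, using the values in Section~\ref{subsec:conv}.

If $h=2$, there are no branch points and $\epsilon$ is $-2/5$ or $-4/5$.
Hence $\epsilon+w/3<0$.

If $h=1$ and $C$ is non-separating, then $\epsilon=-1/3$.
We realize $T_{t_C}$ by the family $\C/(\Z+(\sqrt{-1}+u)\Z)$, $0\le u\le1$, with the $z_i$ fixed on the real axis.
The discriminant winds once along this family, so $\psi_i=1/12$.
Thus \eqref{eq:tD} is at most $(w-1)/3<0$.

If $h=1$ and $C$ is separating, then $\epsilon=0$, and $C$ bounds a disk containing at least two branch points.
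We realize $t_C$ by turning this disk once counterclockwise in a fixed elliptic curve.
So $\psi_i=1$ inside the disk and $\psi_i=0$ outside, and $\sum_iw_i\psi_i\ge3/2>w$.

If $h=0$, then $\epsilon=0$, and $C$ divides the branch points into sets of sizes $a,a'\ge2$ with $a+a'=\ell$.
For $z_i$ in the first set, we realize $t_C$ by turning the second set once counterclockwise.
Then \eqref{eq:wind} gives
\[
\psi_i=\frac{a'(a'-1)}{(\ell-1)(\ell-2)},
\]
and symmetrically for the second set.
Since $\ell\ge4$, we obtain
\[
\sum_iw_i\psi_i\ge\frac34\cdot\frac{aa'}{\ell-1}\ge\frac34\cdot\frac{2(\ell-2)}{\ell-1}\ge1>w.
\]
This proves the first assertion.

Finally, suppose that $\partial X$ is compressible.
The equivariant loop theorem \cite{MY} provides a compressing disk which each element of $G$ either preserves or moves off itself.
A nearby parallel copy in an invariant tubular neighborhood is a $G$-meridian.
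This completes the proof of Theorem~\ref{thm:neg}.

\end{document}
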